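\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}

\begin{document}
\title[Deformation of log-motivic cohomology classes]{A short proof of the $p$-adic deformation theorem for log-motivic cohomology}
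\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gregory and Langer: on a proper semistable scheme over $W(k)$, the only obstruction to deforming a rational log-motivic class of weight $n<p$ from the special fibre to a continuous pro-class is its Hyodo-Kato class modulo $\Fil^{n}$. We compare the log-syntomic complex with the modified Hyodo-Kato complex by one explicit map, and reduce the theorem to three local calculations and an observation on power series. The proof does without the Nekov\'{a}\v{r}-Nizio{\l} comparison, the monodromy operator, Nygaard complexes, derived de Rham cohomology and $p$-adic vanishing cycles.
\end{abstract}
\maketitle

\section{Introduction}

In this note we simplify the proof of the main result of Gregory-Langer \cite{GL}. That result is the formal part of a $p$-adic variational Hodge conjecture in the semistable case, and it extends a theorem of Bloch-Esnault-Kerz \cite[Theorem 8.5]{BEK14} for smooth schemes.

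Let $W$ be the ring of Witt vectors of a perfect field $k$ of characteristic $p$, with fraction field $K$. As in \cite[\S4]{GL}, where the objects below are constructed, we take $p>2$ and $0\leq n<p$. Let $X/W$ have semistable reduction, and put $X_{m}=X\otimes\Z/p^{m}$ and $Y=X_{1}$. Write $s=(s_{m})_{m}$ for the Kato-Tsuji log-syntomic complex of weight $n$, write $\nu=W_{\cdot}\tilde{\omega}^{n}_{Y,\log}$ for the modified logarithmic Hyodo-Kato sheaf, and let $\epsilon:Y_{\et}\to Y_{\Zar}$ be the change of topology. Gregory and Langer construct a log-motivic complex $\Z_{\log,Y}(n)$ on $Y_{\Zar}$ with a map $d\log$ to $\nu[-n]$. They define a pro-complex $\Z_{\log,X_{\cdot}}(n)$ by the homotopy cartesian square \cite[Definition 4.5]{GL}
\begin{equation}\label{square}
\begin{CD}
\Z_{\log,X_{\cdot}}(n) @>>> \Z_{\log,Y}(n)\\
@VVV @VV{d\log}V\\
\tau_{\leq n}R\epsilon_{\ast}s @>{\rho}>> \nu[-n]\,,
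\end{CD}
\end{equation}
in which the gluing map $\rho$ is given on $\cH^{n}(s)$ by
\begin{equation}\label{rho}
\rho\{b_{1},\ldots,b_{n}\}=d\log\bar{b}_{1}\wedge\cdots\wedge d\log\bar{b}_{n}\,.
\end{equation}
The Hyodo-Kato class $c_{\HK}(z)\in H^{2n}_{\mathrm{log\text{-}cris}}(Y/W)_{\Q}$ of a log-motivic class $z$ of degree $2n$ is the image of $d\log(z)$ under $\nu[-n]\to W_{\cdot}\omega_{Y}^{\bullet}$. The result in question is \cite[Theorem 1.1]{GL}:

\begin{thm}[= Theorem \ref{main}]\label{intro}
Suppose that $X$ is proper and flat over $W$ with semistable reduction, and that $n<p$. For $z\in\HH^{2n}(Y,\Z_{\log,Y}(n))\otimes\Q$ the following are equivalent:
\begin{enumerate}[(a)]
\item the Hyodo-Kato isomorphism sends $c_{\HK}(z)$ into $\Fil^{n}H^{2n}_{\dR}(X_{K}/K)$;
\item $z$ is the image of a class $\hat{z}\in\HH^{2n}_{\cont}(Y,\Z_{\log,X_{\cdot}}(n))\otimes\Q$.
\end{enumerate}
\end{thm}

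The proof in \cite{GL} passes through a second syntomic complex, built from the monodromy operator and a Hyodo-Kato isomorphism of complexes. A fundamental triangle is obtained for that complex from Nygaard complexes and an exact sequence of Lorenzon \cite{Lor02}. It is carried over to $s$ by the comparison of Nekov\'{a}\v{r}-Nizio{\l} \cite[Proposition 3.8]{NN16}, whose proof draws on derived log de Rham cohomology \cite{Bei13}. The boundary map is then identified along the lines of \cite[Theorem 6.1]{BEK14}. The map $\rho$ is analysed separately, by means of $p$-adic vanishing cycles \cite{Hyo88}, \cite{Tsu99}.

We work with $s$ alone. Let $A$ be the absolute log-crystalline complex from which $s$ is built, let $B$ be the modified Hyodo-Kato complex, and let $E(-)$ denote the mapping fibre of $p^{n}-\varphi$. There are explicit maps
\begin{equation}\label{chain}
s\xrightarrow{\ \alpha\ }E(A)\xrightarrow{\ \pi\ }E(B)\xleftarrow{\ \iota\ }\nu[-n]\,,
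\end{equation}
and in degree $n$ we have $\pi\alpha=\iota\rho$. Three short calculations show that, up to bounded torsion, the cone of $\alpha$ is the truncated de Rham complex $\omega^{<n}_{X_{\cdot}}$, the map $\pi$ is an isomorphism, and $E(B)$ is acyclic below degree $n$. The point is that the rest of $E(B)$ need not be computed. Degrees above $n$ are removed by the truncation in \eqref{square}. In degree $n$ the map $\pi\alpha$ is onto up to bounded torsion, because $\omega^{<n}_{X_{\cdot}}$ has no cohomology there, and so the same is true of $\iota$. This gives the obstruction sequence directly for $\rho$, with an explicit boundary map. The Hyodo-Kato isomorphism is used once, on a single cohomology group.

\begin{rem}
\
\begin{enumerate}[(i)]
\item Besides the standard formalism of crystalline and de Rham-Witt complexes, we quote three results, all of which already underlie the statement of Theorem \ref{intro}. Theorem \ref{symbols} ensures that \eqref{rho} determines $\rho$, Theorem \ref{dRW} places $c_{\HK}(z)$ in log-crystalline cohomology, and Theorem \ref{HK} is the construction of the Hyodo-Kato isomorphism. From \cite{GL} we take only the data in \eqref{square}. No property of $\Z_{\log,Y}(n)$ or of the right vertical arrow is used.
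\item The plan of deducing the theorem from a fundamental triangle is that of \cite{BEK14} and \cite{GL}, and the individual calculations have precedents. The map $\pi$ is a logarithmic form of Illusie's comparison map \cite[II.1]{Ill79}. Rational versions of Lemma \ref{Koszul} are \cite[Lemma 2.7]{Lan99}, following \cite{KM92}, and \cite[Corollary 2.4]{NN16}. Lemma \ref{Dwork} is Dwork's trick, which also drives \cite[Proposition 3.8]{NN16}. The use of $V$ in Lemma \ref{low} follows \cite[\S4]{BEK14} and \cite[Lemma 4.1]{GL}, and Lemma \ref{constant} is the usual argument for the uniqueness of the Hyodo-Kato section. Our contribution is to show, by means of \eqref{chain}, that these calculations suffice.
\end{enumerate}
\end{rem}

Let us close with some related work. Yamashita \cite{Yam11} proved the lifting criterion for the Picard group and the logarithmic Picard group. For continuous $K$-theory it is due to Antieau-Mathew-Morrow-Nikolaus \cite{AMMN22} in good reduction, after \cite{BEK14}, and to Binda-Lundemo-Merici-Park \cite{BLMP26} in semistable reduction. These two papers allow a ramified base. They rest on topological cyclic homology, and they lift $K$-theory classes rather than classes of the complex in \eqref{square}. Binda-Saito \cite{BS26} have recently constructed an integral Hyodo-Kato isomorphism, and ask whether it agrees rationally with the classical one. Only the classical isomorphism appears here.

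\subsection{Conventions}
The scheme $X$ is separated and of finite type over $W$, and is assumed proper only in \S\ref{last}. It carries the log-structure $M_{X}$ of the divisor $Y$, and $X_{m}$ and $Y$ carry the induced ones. A subscript $m$ on a scheme means reduction modulo $p^{m}$. We write $\omega^{\bullet}_{X_{m}}$ for the log de Rham complex relative to $W_{m}$ with the log-structure $1\mapsto p$.

We work in the bounded below derived category of inverse systems $(\mathcal{F}_{m})_{m\geq1}$ of sheaves on $Y_{\et}$ or $Y_{\Zar}$, which maps to the category $D_{\mathrm{pro}}$ of \cite[Appendix A]{BEK14}. For continuous cohomology see \cite{Jan88} and \cite[Appendix B]{BEK14}. An inverse system is \emph{negligible} if it is killed by a power of $p$ independent of $m$. A complex is negligible if each of its cohomology systems is, and a morphism is an \emph{isogeny} if its cone is negligible. As $Y$ is quasi-compact, these conditions are local. Isogenies are preserved by truncation. By the hypercohomology spectral sequence they are also preserved by $R\epsilon_{\ast}$, and they induce isomorphisms on $\HH^{i}_{\cont}(Y,-)\otimes\Q$.

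The mapping fibre of $f:C\to C'$ has terms $C^{q}\oplus (C')^{q-1}$ and differential $d(x,y)=(dx,f(x)-dy)$.

\section{Log-syntomic complexes and Hyodo-Kato complexes}

\subsection{The log-syntomic complex}
\ \par

We recall the construction of \cite{Kat94} and \cite[\S\S2.1, 2.2]{Tsu99}. Equip $W[T]$ with the log-structure $1\mapsto T$ and with the Frobenius which extends that of $W$ by $T\mapsto T^{p}$. We regard $X$ as a log-scheme over $W[T]$ via $T\mapsto p$.

\begin{defn}
An \emph{embedding} of an \'{e}tale $X$-scheme $U$ is a closed immersion $U\hookrightarrow Z$ over $W[T]$, with $Z$ fine and log-smooth over $W[T]$, together with a lifting $\varphi$ of Frobenius to the $p$-adic completion $\hat{Z}$ compatible with that of $W[T]$. It is \emph{standard} if $Z$ is strict and \'{e}tale over $\Spec W[t_{1},\ldots,t_{a}]$ with the log-structure given by $t_{1},\ldots,t_{b}$, where $T=t_{1}\cdots t_{b}$, and $U$ is the fibre $T=p$.
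\end{defn}

Standard embeddings exist \'{e}tale locally, because \'{e}tale morphisms lift locally along closed immersions and $t_{i}\mapsto t_{i}^{p}$ extends uniquely to $\hat{Z}$.

Given an embedding, let $D_{m}$ be the log PD-envelope of $U_{m}$ in $Z_{m}$, compatible with the divided powers on $(p)$. It is also the PD-envelope of $U_{1}$. Let $J$ be the ideal of $U_{m}$ in $D_{m}$, and put
\begin{equation*}
A_{m}^{q}=\cO_{D_{m}}\otimes\omega^{q}_{Z/W}\,,\qquad\Fil^{r}A_{m}^{q}=J^{[r-q]}\otimes\omega^{q}_{Z/W}\,,
\end{equation*}
where $W$ has the \emph{trivial} log-structure. Restriction to $U_{m}$ is a map $\gamma:A\to\omega^{\bullet}_{X_{\cdot}}$ which kills $d\log T$ and sends $\Fil^{r}A$ to $\omega^{\geq r}_{X_{\cdot}}$. For a standard embedding $Z$ is flat over $W[T]$, so that
\begin{equation}\label{standard}
A_{m}=W\langle T\rangle\otimes_{W[T]}\omega^{\bullet}_{Z_{m}/W_{m}}\,,\qquad W\langle T\rangle=\bigoplus_{i\geq0}WT^{[i]}=\bigoplus_{i\geq0}W(T-p)^{[i]}\,.
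\end{equation}

For $r<p$ there is a divided Frobenius $\varphi_{r}:\Fil^{r}A\to A$ with $p^{r}\varphi_{r}=\varphi$. The log-syntomic complex $s(r)$ is the mapping fibre of $1-\varphi_{r}:\Fil^{r}A\to A$, and $s=s(n)$.

By the filtered Poincar\'{e} lemma a morphism of embeddings of $U$ induces quasi-isomorphisms on all $\Fil^{r}A$, and any two embeddings are dominated by their product over $W[T]$. The complexes are globalised by cohomological descent along the \v{C}ech nerve of an embedded \'{e}tale cover. Every map of complexes below is functorial in the embedding. It therefore defines a morphism on $Y_{\et}$, which may be studied locally with any one embedding.

The product $s(r)\otimes s(r')\to s(r+r')$, for $r+r'<p$, is
\begin{equation}\label{product}
(x,y)(x',y')=\big(xx',\,(-1)^{\deg x}xy'+y\,\varphi_{r'}(x')\big)\,.
\end{equation}
For $b\in M^{\mathrm{gp}}_{X_{m+1}}$ with a local lifting $\tilde{b}\in M^{\mathrm{gp}}_{D_{m+1}}$, the symbol $\{b\}\in\cH^{1}(s_{m}(1))$ is the class of
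\begin{equation}\label{symbol}
\big(d\log\tilde{b},\ p^{-1}\log(\tilde{b}^{p}\varphi(\tilde{b})^{-1})\big)\,.
\end{equation}
One sets $\{b_{1},\ldots,b_{n}\}=\{b_{1}\}\cdots\{b_{n}\}$. The image of $b$ in $M_{Y}^{\mathrm{gp}}$ is denoted by $\bar{b}$.

\begin{thm}[{\cite[Proposition 2.4.1, Lemma 3.4.11]{Tsu99}}]\label{symbols}
The \'{e}tale sheaf $\cH^{n}(s_{m})$ is generated by the symbols $\{b_{1},\ldots,b_{n}\}$.
\end{thm}

\subsection{The modified Hyodo-Kato complex}
\ \par

Let $u:Y^{\mathrm{sm}}\hookrightarrow Y$ be the smooth locus. Adjoin to $u_{\ast}W_{m}\Omega^{\bullet}_{Y^{\mathrm{sm}}}$ an anticommuting element $\theta$ of degree one with $\theta^{2}=0$ and $d\theta=0$. On $Y^{\mathrm{sm}}$ a section of $M_{Y}^{\mathrm{gp}}$ is locally $b=p^{j}x$ with $x$ a unit, and one puts $d\log b=j\theta+d\log[x]$. The modified Hyodo-Kato complex \cite[1.4]{HK94}
\begin{equation*}
B_{m}=W_{m}\tilde{\omega}^{\bullet}_{Y}\subset u_{\ast}W_{m}\Omega^{\bullet}_{Y^{\mathrm{sm}}}[\theta]
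\end{equation*}
is the subalgebra generated by $W_{m}\cO_{Y}$, $dW_{m}\cO_{Y}$ and $d\log M_{Y}^{\mathrm{gp}}$. Its image under $\theta\mapsto0$ is $W_{m}\omega^{\bullet}_{Y}$. The absolute Frobenius induces an endomorphism $\varphi$ of $B_{m}$, with $\varphi(\theta)=p\theta$. The \'{e}tale subsheaf $\nu_{m}\subset B_{m}^{n}$ is generated additively by the forms $d\log b_{1}\wedge\cdots\wedge d\log b_{n}$. On $Y_{\Zar}$ we write $\nu$ for $\epsilon_{\ast}\nu$.

We construct a map $\pi:A\to B$. Fix an embedding. Since $\cO_{\hat{Z}}$ has no $p$-torsion, Dwork's lemma gives a ring homomorphism $\delta:\cO_{\hat{Z}}\to W(\cO_{\hat{Z}})$ with ghost components $(\varphi^{i})_{i\geq0}$. For $b\in M_{\hat{Z}}$ it also gives $w(b)\in1+VW(\cO_{\hat{Z}})$ with ghost components $\varphi^{i}(b)/b^{p^{i}}$; the required congruence is $(\varphi(b)/b^{p})^{p^{i}}\equiv1\bmod p^{i+1}$. Reducing $\delta$ and $b\mapsto[b]w(b)$ to $U_{1}$, we obtain a morphism of log-schemes
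\begin{equation}\label{Witt}
W_{m}(U_{1})\to Z_{m}
\end{equation}
extending $U_{1}\to Z_{m}$, where the source has the Teichm\"{u}ller log-structure. It commutes with Frobenius, as one sees on ghost components. It factors through $D_{m}$, since $W_{m}(U_{1})$ is a PD-thickening of $U_{1}$. Now $(d,d\log)$ is a log-derivation on $W_{m}(U_{1})$ with values in $B^{1}_{m}$, and $d$ is compatible with divided powers \cite[II.1.1]{Ill79}. Pulling back forms therefore gives a $\varphi$-equivariant map of differential graded algebras $\pi:A\to B$. As $w(T)=1$, we have
\begin{equation*}
\pi(d\log T)=\theta\,,\qquad\pi(T^{[i]})=0\quad(i\geq1)\,.
\end{equation*}

Let $D^{0}_{m}$ be the PD-envelope of $U_{1}$ in the fibre $T=0$ of $Z_{m}$, and put
\begin{equation*}
C_{m}=\cO_{D^{0}_{m}}\otimes\omega^{\bullet}_{Z/W[T]}\,.
\end{equation*}
This complex computes the log-crystalline cohomology of $Y$ over $W_{m}$ with the log-structure $1\mapsto0$. The morphism \eqref{Witt} induces $\pi_{0}:C\to W_{\cdot}\omega^{\bullet}_{Y}$ in the same way. By construction $\pi$ and $\pi_{0}$ are compatible with the projections $A\to C$ and $B\to W_{\cdot}\omega^{\bullet}_{Y}$.

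\begin{thm}[{\cite[Proposition 1.5, Theorem 4.19]{HK94}, see also \cite{Nak05}}]\label{dRW}
The map $\pi_{0}:C_{m}\to W_{m}\omega_{Y}^{\bullet}$ is a quasi-isomorphism, and there is an exact sequence
\begin{equation*}
0\to W_{m}\omega_{Y}^{\bullet-1}\xrightarrow{\wedge\theta}B_{m}\to W_{m}\omega_{Y}^{\bullet}\to0\,.
\end{equation*}
\end{thm}

It is through $\pi_{0}$ that the cohomology of $W_{\cdot}\omega^{\bullet}_{Y}$ is identified with $H^{\ast}_{\mathrm{log\text{-}cris}}(Y/W)$.

\subsection{The gluing map}
\ \par

For a complex $L$ with an endomorphism $\varphi$, let $E_{r}(L)$ be the mapping fibre of $p^{r}-\varphi:L\to L$, and put $E=E_{n}$. Define
\begin{align*}
\alpha&:s(r)\to E_{r}(A)\,, & (x,y)&\mapsto(x,p^{r}y)\,,\\
\iota&:\nu[-n]\to E(B)\,, & x&\mapsto(x,0)\,.
\end{align*}
The second is a map of complexes because sections of $\nu$ are closed and satisfy $\varphi x=p^{n}x$. We keep the name $\pi$ for the map $E_{r}(A)\to E_{r}(B)$. This completes \eqref{chain}.

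\begin{prop}\label{gluing}
The map $\cH^{n}(\iota):\nu\to\cH^{n}(E(B))$ is injective. There is a unique map $\rho:\cH^{n}(s)\to\nu$ satisfying \eqref{rho}, and $\cH^{n}(\pi\alpha)=\cH^{n}(\iota)\circ\rho$.
\end{prop}

\begin{proof}
A section of $\nu_{m}$ killed by $\cH^{n}(\iota)$ is locally exact in $B_{m}$. On $Y^{\mathrm{sm}}$ it is $x+x'\theta$, where $x$ and $x'$ are logarithmic forms in $W_{m}\Omega^{\bullet}$ which are locally exact. The map $F^{m}:W_{2m}\Omega^{q}\to W_{m}\Omega^{q}$ induces the higher Cartier isomorphism $W_{m}\Omega^{q}\cong\cH^{q}(W_{m}\Omega^{\bullet})$ \cite[III.1.4]{IR83}, which sends a logarithmic form to its own class. Hence $x=x'=0$.

By Theorem \ref{symbols} it remains to prove that
\begin{equation}\label{on symbols}
\pi\alpha\{b_{1},\ldots,b_{n}\}=\iota(d\log\bar{b}_{1}\wedge\cdots\wedge d\log\bar{b}_{n})\,,
\end{equation}
for then $\rho=\cH^{n}(\iota)^{-1}\circ\cH^{n}(\pi\alpha)$ is defined and has the stated properties. For $L=A$ or $B$, define a product $E_{r}(L)\otimes E_{r'}(L)\to E_{r+r'}(L)$ by
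\begin{equation*}
(x,y)(x',y')=\big(xx',\,(-1)^{\deg x}p^{r}xy'+y\,\varphi(x')\big)\,.
\end{equation*}
Then $\pi$ is multiplicative, so is $\alpha$ by \eqref{product}, and $(x,0)(x',0)=(xx',0)$. It is therefore enough to prove \eqref{on symbols} in weight one. The section $\tilde{b}$ in \eqref{symbol} pulls back to $W_{m}(U_{1})$ as $[\bar{b}]w$ with $w\in1+VW_{m-1}\cO_{Y}$. Put $\ell=\log w$, defined by divided powers. Since $\varphi[\bar{b}]=[\bar{b}]^{p}$, the image of \eqref{symbol} under $\pi\alpha$ is
\begin{equation*}
\big(d\log\bar{b}+d\ell,\ (p-\varphi)\ell\big)=(d\log\bar{b},0)+d(\ell,0)\,.\qedhere
\end{equation*}
\end{proof}

\section{The obstruction sequence}

Let $\beta:E(A)\to\omega^{<n}_{X_{\cdot}}$ send $(x,y)$ to $\gamma(x)$ modulo $\omega^{\geq n}_{X_{\cdot}}$. Then $\beta\alpha=0$ as a map of complexes.

\begin{lemma}\label{Koszul}
The map $\Cone(\alpha:s\to E(A))\to\omega^{<n}_{X_{\cdot}}$ induced by $\beta$ is an isogeny.
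\end{lemma}

\begin{proof}
The kernel of $\alpha$ is killed by $p^{n}$, and its cokernel surjects onto $A/\Fil^{n}A$ with kernel killed by $p^{n}$. So it suffices to show that $\gamma:\mathrm{gr}^{r}A\to\omega^{r}_{X_{\cdot}}[-r]$ is an isogeny for each $r<n$.

Take a standard embedding, and put $\xi=T-p$ and $\Lambda^{q}=\cO_{U_{m}}\otimes\omega^{q}_{Z/W}$. By \eqref{standard} and flatness, the terms of $\mathrm{gr}^{r}A_{m}$ are $\xi^{[r-q]}\Lambda^{q}\cong\Lambda^{q}$ for $0\leq q\leq r$. We have $d\xi^{[i]}=\xi^{[i-1]}T\,d\log T$, and $T=p$ on $U$. Thus $\mathrm{gr}^{r}A_{m}$ is the complex
\begin{equation*}
\Lambda^{0}\to\Lambda^{1}\to\cdots\to\Lambda^{r}\,,\qquad x\mapsto p\,d\log T\wedge x\,.
\end{equation*}
The map $\gamma$ is the surjection onto $\Lambda^{r}/(d\log T\wedge\Lambda^{r-1})$, so its kernel is the subcomplex
\begin{equation*}
\Lambda^{0}\to\cdots\to\Lambda^{r-1}\to d\log T\wedge\Lambda^{r-1}\,.
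\end{equation*}
Now $d\log T=\sum_{i\leq b}d\log t_{i}$ is part of a basis of $\Lambda^{1}$. Contraction with the dual basis vector is a homotopy between $p$ and $0$ on this subcomplex.
\end{proof}

The next two lemmas use the following observation.
\begin{itemize}
\item[($\ast$)] Suppose that each term $L^{q}$ of $L$ has an endomorphism $g$, commuting with $\varphi$, such that $(p^{n}-\varphi)g$ is a power of $p$ times an automorphism. Then $E(L)$ is negligible.
\end{itemize}
Indeed, that power of $p$ kills the kernel and the cokernel of $p^{n}-\varphi$ on $L^{q}$, and there is an exact triangle $\ker(p^{n}-\varphi)\to E(L)\to\mathrm{coker}(p^{n}-\varphi)[-1]\xrightarrow{+1}$.

\begin{lemma}\label{Dwork}
The map $\pi:E(A)\to E(B)$ is an isogeny.
\end{lemma}

\begin{proof}
Take a standard embedding, and let $I=\bigoplus_{i\geq1}WT^{[i]}$. By \eqref{standard} and flatness, $L_{m}=I\otimes_{W[T]}\omega^{\bullet}_{Z_{m}/W_{m}}$ is a subcomplex of $A_{m}$ with quotient $\omega^{\bullet}_{Z_{m}/W_{m}}/T$. It is stable under $\varphi$ and killed by $\pi$. Here $C_{m}=\omega^{\bullet}_{Z_{m}/W_{m}[T]}/T$, so we have an exact sequence
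\begin{equation*}
0\to C^{\bullet-1}\xrightarrow{\wedge d\log T}A/L\to C\to0\,.
\end{equation*}
The map $\pi$ sends it to the sequence of Theorem \ref{dRW}, inducing $\pi_{0}$ at both ends. Hence $A/L\to B$ is a quasi-isomorphism, and we must show that $E(L)$ is negligible.

We have $\varphi(T^{[i]})=\frac{(pi)!}{i!}T^{[pi]}$, and the coefficient has $p$-adic valuation $i$. So $\varphi^{3}(I)\subset p^{1+p+p^{2}}I$. As $1+p+p^{2}\geq3p>3n$, we can write $\varphi^{3}=p^{3n+1}\psi_{0}$ on $I$, with $\psi_{0}$ a $\varphi^{3}$-semilinear endomorphism of the $W[T]$-module $I$. With $\psi=\psi_{0}\otimes\varphi^{3}$ we get, on each $L^{q}$,
\begin{equation*}
(p^{n}-\varphi)(p^{2n}+p^{n}\varphi+\varphi^{2})=p^{3n}(1-p\psi)\,.
\end{equation*}
Since $p\psi$ is nilpotent on each $L^{q}_{m}$, we conclude by ($\ast$).
\end{proof}

\begin{lemma}\label{low}
For $q<n$ the system $\cH^{q}(E(B))$ is negligible.
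\end{lemma}

\begin{proof}
The subcomplex $E(B^{\geq n})$ lives in degrees $\geq n$, so it suffices to show that the quotient $E(B^{<n})$ is negligible. Extend the Verschiebung to $u_{\ast}W_{\cdot}\Omega^{\bullet}_{Y^{\mathrm{sm}}}[\theta]$ by $V(x\theta)=V(x)\theta$. It preserves $B$, because
\begin{equation*}
V(a_{0}\,da_{1}\cdots da_{j}\,\eta)=Va_{0}\,dVa_{1}\cdots dVa_{j}\,\eta
\end{equation*}
for Witt vectors $a_{i}$ and a product $\eta$ of forms $d\log b$. Let $v$ be the endomorphism of $B_{m}^{q}$ given by $V$ followed by restriction. It commutes with $\varphi$, and $v^{m}=0$. The identities $\varphi=p^{q}F$ in degree $q$ and $FV=p$ \cite[I.2]{Ill79}, together with $\varphi(\theta)=p\theta$, give $\varphi v=p^{q+1}$ on $B^{q}_{m}$. For $q<n$ we obtain
\begin{equation*}
(p^{n}-\varphi)v=-p^{q+1}(1-p^{n-q-1}v)\,,
\end{equation*}
and ($\ast$) applies.
\end{proof}

From now on write $\tau=\tau_{\leq n}R\epsilon_{\ast}$ and $\HH^{i}_{\Q}(-)=\HH^{i}_{\cont}(Y_{\Zar},-)\otimes\Q$. The functor $\tau$ preserves isogenies and satisfies $\tau\circ\tau_{\leq n}=\tau$. The bottom arrow of \eqref{square} is the result of applying $\tau$ to $\tau_{\leq n}s\to\cH^{n}(s)[-n]\xrightarrow{\rho}\nu[-n]$. We have $R\epsilon_{\ast}\omega^{<n}_{X_{\cdot}}=\omega^{<n}_{X_{\cdot}}$ because the terms are coherent.

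\begin{prop}\label{obstruction}
The maps $\tau E(A)\xrightarrow{\pi}\tau E(B)\xleftarrow{\iota}\nu[-n]$ are isogenies, and for every $i$ the following sequence is exact:
\begin{equation*}
\HH^{i}_{\Q}(\tau s)\xrightarrow{\ \rho\ }\HH^{i}_{\Q}(\nu[-n])\xrightarrow{\ \beta\pi^{-1}\iota\ }\HH^{i}_{\Q}(\omega^{<n}_{X_{\cdot}})\,.
\end{equation*}
\end{prop}

\begin{proof}
The claim for $\pi$ follows from Lemma \ref{Dwork}. For $\iota$ we first work on $Y_{\et}$. Since $\cH^{n}(\omega^{<n}_{X_{\cdot}})=0$, the cokernel of $\cH^{n}(\alpha)$ is negligible by Lemma \ref{Koszul}. By Lemma \ref{Dwork} so is that of $\cH^{n}(\pi\alpha)$. Proposition \ref{gluing} now shows that $\cH^{n}(\iota)$ is injective with negligible cokernel. By Lemma \ref{low} the projection
\begin{equation*}
e:\tau_{\leq n}E(B)\to\cH^{n}(E(B))[-n]
\end{equation*}
is an isogeny. Hence $\iota:\nu[-n]\to\tau_{\leq n}E(B)$ is an isogeny, and it remains one after applying $\tau$.

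A morphism from $\tau_{\leq n}s$ to an object concentrated in degree $n$ is determined by its effect on $\cH^{n}$. So $e\pi\alpha=e\iota\rho$ on $\tau_{\leq n}s$, by Proposition \ref{gluing}. Applying $\tau$ and cancelling the isogeny $\tau e$, we find that $\pi\alpha=\iota\rho$ on $\HH^{i}_{\Q}(\tau s)$. The sequence in the proposition is therefore isomorphic to
\begin{equation}\label{sequence}
\HH^{i}_{\Q}(\tau s)\xrightarrow{\ \alpha\ }\HH^{i}_{\Q}(\tau E(A))\xrightarrow{\ \beta\ }\HH^{i}_{\Q}(\omega^{<n}_{X_{\cdot}})\,.
\end{equation}

By Lemma \ref{Koszul} the map $\Cone(R\epsilon_{\ast}\alpha)\to\omega^{<n}_{X_{\cdot}}$ is an isogeny. Its target has no cohomology in degrees $\geq n$, so $R^{q}\epsilon_{\ast}(\alpha)$ has negligible kernel and cokernel for $q>n$. In other words $\tau_{>n}R\epsilon_{\ast}(\alpha)$ is an isogeny. It follows that $\Cone(\tau\alpha)\to\Cone(R\epsilon_{\ast}\alpha)$ is an isogeny, and hence so is $\Cone(\tau\alpha)\to\omega^{<n}_{X_{\cdot}}$. Thus \eqref{sequence} is exact.
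\end{proof}

\section{The Hodge filtration and the deformation theorem}\label{last}

Assume now that $X$ is proper, and fix $i$. By the theorem on formal functions, $\HH^{i}_{\Q}(\omega^{\bullet}_{X_{\cdot}})=H^{i}_{\dR}(X_{K}/K)$ and $\HH^{i}_{\Q}(\omega^{<n}_{X_{\cdot}})=\HH^{i}(X_{K},\Omega^{<n}_{X_{K}})$. By the definition of the Hodge filtration,
\begin{equation}\label{Hodge}
\Fil^{n}H^{i}_{\dR}(X_{K}/K)=\ker\big(\HH^{i}_{\Q}(\omega^{\bullet}_{X_{\cdot}})\to\HH^{i}_{\Q}(\omega^{<n}_{X_{\cdot}})\big)\,.
\end{equation}

We recall how the Hyodo-Kato isomorphism is defined, for the uniformiser $p$. Let $R\subset K[[T]]$ be the $p$-adic completion of $W\langle T\rangle$. The quotient $A^{\mathrm{rel}}_{m}=\cO_{D_{m}}\otimes\omega^{\bullet}_{Z/W[T]}$ of $A_{m}$ computes the log-crystalline cohomology of $X_{m}$ over $R/p^{m}$. Put
\begin{equation*}
H=H^{i}_{\mathrm{log\text{-}cris}}(Y/W)_{\Q}\,,\qquad H_{R}=\Q\otimes\varprojlim_{m}\HH^{i}(Y_{\et},A^{\mathrm{rel}}_{m})\,.
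\end{equation*}
The maps $A\to C$ and $\gamma:A\to\omega^{\bullet}_{X_{\cdot}}$ factor through $A^{\mathrm{rel}}$. They induce the specialisations at $T=0$ and $T=p$,
\begin{equation*}
H\xleftarrow{\ j_{0}\ }H_{R}\xrightarrow{\ j_{p}\ }H^{i}_{\dR}(X_{K}/K)\,.
\end{equation*}

\begin{thm}[{\cite[\S5]{HK94}, \cite[\S4.4]{Tsu99}}]\label{HK}
The $K$-vector space $H$ is finite-dimensional, and $j_{0}$ has a unique $K$-linear $\varphi$-equivariant section $\sigma$. It induces an isomorphism $R\otimes_{W}H\cong H_{R}$. The composite $j_{p}\sigma$ is an isomorphism, the Hyodo-Kato isomorphism.
\end{thm}

\begin{lemma}\label{constant}
If $a\in H_{R}$ satisfies $\varphi(a)=p^{n}a$, then the Hyodo-Kato isomorphism sends $j_{0}(a)$ to $j_{p}(a)$.
\end{lemma}

\begin{proof}
Use $\sigma$ to embed $H_{R}$ in $H[[T]]$, and write $a=\sum_{l\geq0}a_{l}T^{l}$, so that $a_{0}=j_{0}(a)$. The hypothesis reads
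\begin{equation*}
\sum_{l}\varphi(a_{l})T^{pl}=p^{n}\sum_{l}a_{l}T^{l}\,.
\end{equation*}
If $l>0$ were minimal with $a_{l}\neq0$, then $T^{l}$ would occur on the right and not on the left. Hence $a=\sigma(j_{0}a)$.
\end{proof}

\begin{thm}\label{main}
Suppose that $X$ is proper and flat over $W$ with semistable reduction, and that $n<p$. A class $z\in\HH^{2n}(Y,\Z_{\log,Y}(n))\otimes\Q$ comes from $\HH^{2n}_{\cont}(Y,\Z_{\log,X_{\cdot}}(n))\otimes\Q$ if and only if the Hyodo-Kato isomorphism sends $c_{\HK}(z)$ into $\Fil^{n}H^{2n}_{\dR}(X_{K}/K)$.
\end{thm}

\begin{proof}
Take $i=2n$, and put $c=d\log(z)\in\HH^{i}_{\Q}(\nu[-n])$. By the Mayer-Vietoris sequence of \eqref{square}, $z$ lifts if and only if $c$ lies in the image of $\rho$. By Proposition \ref{obstruction} this holds if and only if $\beta(x)=0$, where $x\in\HH^{i}_{\Q}(\tau E(A))$ is the unique class with $\pi(x)=\iota(c)$.

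Let $a\in H_{R}$ be the image of $x$ under $E(A)\to A\to A^{\mathrm{rel}}$. Then $\varphi(a)=p^{n}a$, by the definition of $E(A)$. Projecting the equation $\pi(x)=\iota(c)$ along $E(B)\to B\to W_{\cdot}\omega^{\bullet}_{Y}$ gives $j_{0}(a)=c_{\HK}(z)$. By Lemma \ref{constant}, the image of $c_{\HK}(z)$ under the Hyodo-Kato isomorphism is $j_{p}(a)$. On the other hand $\beta(x)$ is, by the definition of $\beta$, the image of $j_{p}(a)$ in $\HH^{i}_{\Q}(\omega^{<n}_{X_{\cdot}})$. By \eqref{Hodge} it vanishes if and only if $j_{p}(a)\in\Fil^{n}H^{i}_{\dR}(X_{K}/K)$.
\end{proof}

\begin{rem}
The proof works in every degree $i$, and with $\Z_{\log,Y}(n)$ replaced by any complex of Zariski sheaves which maps to $\nu[-n]$ in $D_{\mathrm{pro}}(Y_{\Zar})$. The same lifting criterion therefore holds for any other candidate for the log-motivic complex of $Y$, once it is glued to the log-syntomic complex as in \eqref{square}.
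\end{rem}

\end{document}
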